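\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{xspace}
\usepackage{url,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Open Problem}

\newcommand{\stsep}{$s$-$t$-separator\xspace}
\newcommand{\stseps}{$s$-$t$-separators\xspace}
\newcommand{\stpath}{$s$-$t$-path\xspace}
\newcommand{\stpaths}{$s$-$t$-paths\xspace}

\title{Minimum Separator Reconfiguration via Crossing Times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider the task of turning one minimum \stsep of an $n$-vertex graph into another with as few token jumps as possible. Gomes, Legrand-Duchesne, Mahmoud, Mouawad, Okamoto, dos Santos, and van der Zanden proved that this task is fixed-parameter tractable in the size $k$ of the separators. We give a short, self-contained proof of their theorem. Each token travels along a fixed path, and we record only the time at which it first crosses each edge of that path. The problem then becomes a system of inequalities between pairs of times, which can be optimized while remembering the relative order of just $2k$ of them. The simpler proof also gives a faster algorithm: the dependence on $k$ drops from doubly exponential to $(2k)^{2k}$.
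\end{abstract}

\section{Introduction}

This paper is about shortest reconfiguration sequences between minimum \stseps. Let $s$ and $t$ be non-adjacent vertices of a graph $G$. An \emph{\stsep} is a subset of $V(G)\setminus\{s,t\}$ that meets every \stpath. Throughout, $k$ is the least size of an \stsep, and those of size $k$ are called \emph{minimum}. We picture a token on each vertex of a separator; a \emph{jump} moves one token to an arbitrary unoccupied vertex. In the optimization version of \textsc{Minimum Separator Reconfiguration} under token jumping (\textsc{TJ-MSR}), the input is $(G,s,t,A,B)$, where $A$ and $B$ are minimum \stseps. We seek a \emph{reconfiguration sequence} $A=S_0,S_1,\dots,S_\ell=B$ of minimum \stseps, each obtained from its predecessor by one jump, with $\ell$ as small as possible.

\paragraph{Motivation.}
The problem is \textsf{NP}-hard, and an instance may have $n^{\Omega(k)}$ minimum \stseps, so a direct search does not give fixed-parameter tractability in $k$. Yes-instances are known to reduce to graphs of pathwidth at most $k$~\cite{msr}. The remaining obstacle is that an optimal sequence need not move its tokens in the order in which a path decomposition presents the vertices. A dynamic program must therefore carry information about time, and we would like that information to be as simple as possible.

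\paragraph{Related work.}
The reconfiguration of \stseps of arbitrary size was introduced by Gomes, Nogueira, and dos Santos~\cite{vsr}. Minimum separators were then treated by Gomes et al.~\cite{msr}. They decided the existence of a sequence in polynomial time and proved that minimizing the number of jumps is \textsf{NP}-hard. Their main theorem is that the minimization is fixed-parameter tractable in $k$. They also obtained results on token sliding and kernelization, which we do not revisit.

We know of no other proof of this theorem. The proof in the arXiv version of~\cite{msr} first shows that tokens need only move forward, and then applies several reduction rules, one of which bounds the degrees. It ends with a dynamic program over partial reconfiguration sequences in which tokens may also be removed. A state is a sequence of snapshots of the closed neighborhood of a bag, and introducing a vertex takes three separate lemmas. The stated running time is $\mathcal{O}((3^{2k^2+2k}+2)!\,n^{\mathcal{O}(1)})$.

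\paragraph{Our results.}
We prove the same theorem with running time $(2k)^{2k}n^{\mathcal{O}(1)}$. The new step is Lemma~\ref{lem:schedule}, which replaces reconfiguration sequences by \emph{schedules}: assignments of real times to edges, subject to two kinds of inequalities. Since only first crossings are recorded, backward jumps need no separate treatment. Since a schedule is a static object, there is no need for partial sequences or degree bounds. A state of our dynamic program is an ordering of $2k$ edges, with ties allowed, and a transition deletes one edge and inserts another. The only outside result used is Menger's theorem in its algorithmic form.

Several ingredients are borrowed. From~\cite{msr} we take the canonical paths, the testing of separators on single edges between these paths, and the idea of reading a path decomposition off a feasible sequence. Our preprocessing is the torso operation, as used by Marx, O'Sullivan, and Razgon~\cite{torso}. Describing minimum cuts by a precedence relation goes back to Picard and Queyranne~\cite{pq}, and precedences between moves were used for shortest reconfiguration by Mouawad, Nishimura, Pathak, and Raman~\cite{boolean}. Dynamic programming over the orderings of a bag is a known technique; see Bonamy et al.~\cite{dfvs} and, for general constraints on ordered values, Dabrowski et al.~\cite{patchwork}. We prove everything we need of these.

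\paragraph{Open problems.}
The reduction from \textsc{Vertex Cover} in~\cite{msr} uses one token per vertex. Under the Exponential Time Hypothesis, it therefore excludes running time $2^{o(k)}n^{\mathcal{O}(1)}$. A logarithmic gap in the exponent remains.

\begin{question}
Can a shortest sequence of jumps between two minimum \stseps be found in time $2^{\mathcal{O}(k)}n^{\mathcal{O}(1)}$?
\end{question}

\section{Preliminaries}

We write $[p]=\{1,\dots,p\}$. We assume $k\geq 1$, since otherwise $A=B=\emptyset$.

\paragraph{Graphs.}
The graph $G$ is finite, simple, and undirected, and it has $n$ vertices. The \emph{inner} vertices of an \stpath are those other than $s$ and $t$. Two \stpaths are \emph{internally disjoint} if they share no inner vertex. A \emph{chord} of a path is an edge joining two of its vertices that are not consecutive on it.

\begin{theorem}[Menger~\cite{menger}; Ford and Fulkerson~\cite{ff}]\label{thm:menger}
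If $s$ and $t$ are non-adjacent, then the largest number of pairwise internally disjoint \stpaths equals the least size of an \stsep. A largest family of such paths can be found in polynomial time.
\end{theorem}

\paragraph{Parameterized complexity.}
A problem is \emph{fixed-parameter tractable} in $k$ if some algorithm solves it in time $f(k)\,n^{\mathcal{O}(1)}$ for a computable function $f$.

\section{Preprocessing and general observations}

Take any $k$ pairwise internally disjoint \stpaths. A minimum \stsep meets all of them and has only $k$ vertices, so it consists of exactly one inner vertex of each. In particular, a jump never takes a token off its path.

\begin{lemma}\label{lem:pre}
In polynomial time, and without changing the family of minimum \stseps, we can modify $G$ so that its vertices are covered by $k$ pairwise internally disjoint chordless \stpaths $P_1,\dots,P_k$.
\end{lemma}

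\begin{proof}
Suppose that $v\notin\{s,t\}$ lies in no minimum \stsep. This happens exactly when $G-v$ still has $k$ pairwise internally disjoint \stpaths, so it can be tested by Theorem~\ref{thm:menger}. Delete $v$ and turn its neighborhood into a clique. A set avoiding $v$ is an \stsep afterwards if and only if it was one before: a path through $v$ can use a new edge instead, and a new edge can be replaced by a detour through $v$. Hence the minimum \stseps are unchanged.

Repeat until no such $v$ is left. Now every family of $k$ pairwise internally disjoint \stpaths covers all vertices, since it covers every minimum \stsep. Compute one such family. Its paths are chordless, because shortcutting along a chord would give a family that misses a vertex.
\end{proof}

From now on, $G$ is the modified graph. Following~\cite{msr}, we call $P_1,\dots,P_k$ the \emph{canonical paths}. Let $a_i$ and $b_i$ be the vertices of $A$ and $B$ on $P_i$. Orient $P_i$, either from $s$ to $t$ or from $t$ to $s$, so that $b_i$ does not precede $a_i$. Let $Q_i$ be the set of vertices of $P_i$ from $a_i$ to $b_i$, inclusive, and let $Q=Q_1\cup\dots\cup Q_k$.

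A \emph{configuration} is a set $X$ consisting of one inner vertex, the token, of each canonical path. A vertex of $Q_i$ is \emph{behind} $X$ if it strictly precedes the token of the oriented path $P_i$, and \emph{ahead of} $X$ if it strictly follows that token.

\begin{definition}[Links]
A \emph{link} is an edge between $Q_i$ and $Q_j$, where $i\neq j$ and the paths $P_i$ and $P_j$ are oriented alike (both from $s$, or both from $t$). A link is \emph{open} in a configuration $X$ if one of its ends is behind $X$ and the other is ahead of $X$.
\end{definition}

\begin{lemma}\label{lem:links}
Let $X$ be a configuration.
\begin{enumerate}
\item[(a)] If $X$ is an \stsep, then no link is open in $X$.
\item[(b)] If $X\subseteq Q$ and no link is open in $X$, then $X$ is an \stsep.
\end{enumerate}
\end{lemma}

\begin{proof}
Each token cuts its path into a piece containing $s$ and a piece containing $t$. The unions of these pieces, the \emph{$s$-side} and the \emph{$t$-side} of $X$, are connected and partition $V(G)\setminus X$. So $X$ is an \stsep exactly when no edge joins the two sides. A vertex behind $X$ and a vertex ahead of $X$ lie on opposite sides exactly when their paths are oriented alike. This proves (a).

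For (b), suppose that $X\subseteq Q$ and that an edge $e$ joins the two sides of $X$. When $X$ is replaced by $A$, a vertex outside $X$ remains on the same side unless it is a vertex of $Q$ behind $X$. As $A$ is an \stsep, one end of $e$ is such a vertex. Comparing $X$ with $B$ shows in the same way that one end of $e$ is a vertex of $Q$ ahead of $X$. These two ends lie on different paths, since otherwise $e$ would be a chord passing over a token. They lie on opposite sides, so their paths are oriented alike. Thus $e$ is an open link.
\end{proof}

For $v\in Q_i$, let $v^-$ and $v^+$ be the edges of the oriented path $P_i$ that enter and leave $v$. Thus $v^+=w^-$ when $w\in Q_i$ is the successor of $v$. Let $F$ be the set of all edges $v^-$ and $v^+$ with $v\in Q$.

\begin{definition}[Schedules]
A \emph{schedule} is a map $\tau\colon F\to\mathbb{R}$ such that
\begin{enumerate}
\item[(S1)] $\tau(v^-)\leq\tau(v^+)$ for every $v\in Q$, with strict inequality if $v\in A\cup B$;
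\item[(S2)] $\tau(u^-)<\tau(v^+)$ and $\tau(v^-)<\tau(u^+)$ for every link $\{u,v\}$.
\end{enumerate}
A vertex $v\in Q$ is a \emph{stop} if $\tau(v^-)<\tau(v^+)$. The \emph{cost} of $\tau$ is the number of stops minus $k$. It equals the number of stops outside $A$, and also the number of stops outside $B$.
\end{definition}

Think of $\tau(e)$ as the time at which a token crosses $e$. A token jumps over a vertex by crossing both of its edges at the same time. Condition (S2) says that each end of a link is reached before the other end is left.

\begin{lemma}[Schedule lemma]\label{lem:schedule}
The following statements hold.
\begin{enumerate}
\item[(a)] If there is a reconfiguration sequence with $\ell$ jumps, then there is a schedule of cost at most $\ell$.
\item[(b)] From a schedule of cost $c$ we can compute, in polynomial time, a reconfiguration sequence with $c$ jumps in which each token visits exactly the stops of its path, in order.
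\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $A=S_0,\dots,S_\ell=B$ be the sequence; its jumps may go in either direction. For $v\in Q$, let $\tau(v^-)$ be the least $r$ such that $v$ is not ahead of $S_r$. This exists because $S_\ell=B$. The remaining edges of $F$ are the edges $b_i^+$, and we put $\tau(b_i^+)=\ell+1$. For $v\in Q\setminus B$, it follows that $\tau(v^+)$ is the least $r$ such that $v$ is behind $S_r$. In this case $\tau(v^+)\in[\ell]$, and jump number $\tau(v^+)$ takes place on the path of $v$.

Condition (S1) is immediate, with strictness because $\tau(a_i^-)=0<\tau(a_i^+)$ and $\tau(b_i^-)\leq\ell<\tau(b_i^+)$. For (S2), let $\{u,v\}$ be a link and $r=\tau(v^+)$. If $v\in B$, then $\tau(u^-)\leq\ell<r$. Otherwise $v$ is behind $S_r$, so $u$ is not ahead of $S_r$ by Lemma~\ref{lem:links}(a). Jump number $r$ does not take place on the path of $u$, so $u$ is not ahead of $S_{r-1}$ either. Hence $\tau(u^-)<r$. The other inequality is symmetric.

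Finally, consider the numbers $\tau(v^+)\in[\ell]$ for the stops $v\notin B$. They increase strictly along each path. They also differ between paths, since a jump takes place on only one path. So there are at most $\ell$ such stops.

(b) List the $c$ stops $v\notin B$ in non-decreasing order of $\tau(v^+)$, breaking ties arbitrarily. These values increase strictly along each path, so the stops of a path are listed in path order. Start from $A$ and, for each listed stop in turn, move the token from it to the next stop of its path. Since all $a_i$ and $b_i$ are stops, this is well defined and ends in $B$.

Let $X\subseteq Q$ be the configuration just after a stop $z$ has been left. Suppose that $v\in Q$ is behind $X$, and let $y$ be the last stop at or before $v$ on its path. Then $y$ has already been left, and $\tau(v^+)=\tau(y^+)$. Suppose that $u\in Q$ is ahead of $X$, and let $x$ be the token on its path. Then $x$ is a listed stop that has not yet been left. Therefore
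\[
\tau(v^+)=\tau(y^+)\leq\tau(z^+)\leq\tau(x^+)\leq\tau(u^-),
\]
and $\{u,v\}$ is not a link, by (S2). By Lemma~\ref{lem:links}(b), $X$ is an \stsep. It has size $k$, so it is minimum.
\end{proof}

It thus suffices to find a schedule of minimum cost.

\section{A polynomial-time algorithm for feasibility}

If we ignore the cost, a schedule can be found by topological sorting. The resulting sequence will guide the optimization.

\begin{lemma}\label{lem:sweep}
In polynomial time we can either conclude that no schedule exists, or compute a reconfiguration sequence $A=X_0,\dots,X_m=B$ such that
\begin{enumerate}
\item[(i)] every jump advances a token from a vertex of some $Q_i$ to the next vertex of $Q_i$; and
\item[(ii)] every link has both of its ends in some $X_r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Form a digraph on $F$ with an arc from $e$ to $f$ for each inequality $\tau(e)\leq\tau(f)$ or $\tau(e)<\tau(f)$ in (S1) and (S2). The arcs from (S1) form disjoint directed paths, so any directed cycle includes a strict inequality from (S2) and rules out a schedule. If there is no directed cycle, then a topological numbering is a schedule in which every vertex of $Q$ is a stop. Lemma~\ref{lem:schedule}(b) turns it into a sequence satisfying (i).

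For (ii), let $\{u,v\}$ be a link, and take the least $r$ such that neither $u$ nor $v$ is ahead of $X_r$. If $r=0$, then $u,v\in A$. Otherwise, by (i), jump number $r$ lands on one of the two, say $u$. Then $u$ is ahead of $X_{r-1}$, so $v$ is not behind $X_{r-1}$ by Lemma~\ref{lem:links}(a). This jump does not move the token on the path of $v$. Hence $v$ is neither behind nor ahead of $X_r$, that is, $v\in X_r$.
\end{proof}

\section{Fixed-parameter tractability for parameter $k$}

We can now prove the theorem of Gomes et al.~\cite{msr}, with the improved running time.

\begin{theorem}\label{thm:main}
Given an instance $(G,s,t,A,B)$ of \textsc{TJ-MSR}, we can find a shortest reconfiguration sequence, or determine that no sequence exists, in time $(2k)^{2k}n^{\mathcal{O}(1)}$. In particular, the problem is fixed-parameter tractable in $k$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:pre} and then Lemma~\ref{lem:sweep}. If there is no schedule, then there is no sequence, by Lemma~\ref{lem:schedule}(a). Otherwise we obtain $X_0,\dots,X_m$. Let $w_r$ be the vertex on which jump number $r$ lands. By (i), the list $w_1,\dots,w_m$ contains each vertex of $Q\setminus A$ exactly once.

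\paragraph{Path decomposition.}
For $0\leq r\leq m$, define the \emph{bag}
\[
W_r=\{v^-,v^+ \mid v\in X_r\},
\]
a set of $2k$ edges. Every vertex of $Q$ lies in some $X_r$, and by (ii) so does every link. Hence the bags cover $F$, and each inequality of (S1) and (S2) compares two edges of a common bag. By (i), $W_r$ arises from $W_{r-1}$ by deleting one edge and inserting $w_r^+$, which belongs to no earlier bag.

\paragraph{Dynamic programming.}
The \emph{order type} of a real-valued map on a finite set records, for each pair of elements, whether their values compare as $<$, $=$, or $>$. A \emph{state at level $r$} is an order type on $W_r$ that satisfies (S1) for the vertices of $X_r$ and (S2) for the links with both ends in $X_r$.

Let $H$ be the digraph whose nodes are the states at levels $0,\dots,m$. There is an arc from a state $\rho$ at level $r-1$ to a state $\rho'$ at level $r$ whenever they agree on $W_{r-1}\cap W_r$. This arc has weight $1$ if $\rho'$ places $w_r^-$ strictly before $w_r^+$, and weight $0$ otherwise. We claim that a schedule of cost $c$ exists if and only if $H$ has a path of weight $c$ from level $0$ to level $m$.

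Given a schedule, its order types on $W_0,\dots,W_m$ form such a path. The weight of the path counts the stops among $w_1,\dots,w_m$, and this is the cost of the schedule.

Conversely, let $\rho_0,\dots,\rho_m$ be such a path. Choose values $\tau$ on $W_0$ with order type $\rho_0$. Suppose that $\tau$ has been defined on $W_0\cup\dots\cup W_{r-1}$ and has order type $\rho_{r-1}$ on $W_{r-1}$. Then $\tau$ agrees with $\rho_r$ on $W_r\setminus\{w_r^+\}$, and $w_r^+$ has no value yet. The state $\rho_r$ asks this value either to equal one of the values on $W_r\setminus\{w_r^+\}$, or to lie in one of the open intervals into which these values cut the real line. Choose it accordingly. No value is ever changed, so in the end $\tau$ has order type $\rho_r$ on $W_r$ for every $r$. Every inequality of (S1) and (S2) is checked by some $\rho_r$, so $\tau$ is a schedule. As before, its cost is the weight of the path. This proves the claim.

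We therefore compute a minimum-weight path from level $0$ to level $m$, turn it into a schedule, and apply Lemma~\ref{lem:schedule}(b). By Lemma~\ref{lem:schedule}(a), the resulting sequence is a shortest one.

\paragraph{Running time.}
Replacing values by their ranks represents an order type on $W_r$ by a map $W_r\to[2k]$. So each of the at most $n$ levels has at most $(2k)^{2k}$ states. A state has at most $4k-1$ out-neighbors, since the new edge is either tied with one of $2k-1$ edges or placed in one of at most $2k$ intervals. Hence $H$ can be built, and a minimum-weight path found level by level, in time $(2k)^{2k}n^{\mathcal{O}(1)}$. To recover the schedule, use ranks on $W_0$, midpoints in bounded intervals, and a step of $1$ into unbounded ones. All values then have $\mathcal{O}(n)$ bits, so this and all other steps take polynomial time.
\end{proof}

\section{Concluding Remarks}

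Recording first crossing times turns token jumping between minimum \stseps into a system of order constraints. Satisfying the system is a matter of topological sorting, and any topological order yields bags of size $2k$ on which the number of jumps can be minimized.

The factor $(2k)^{2k}$ comes only from storing the whole ordering of a bag. For \textsc{Directed Feedback Vertex Set} parameterized by treewidth, Bonamy et al.~\cite{dfvs} showed that a dependence of this kind is unavoidable under the Exponential Time Hypothesis, but that it can be made single-exponential on planar digraphs. It would be interesting to know whether either phenomenon occurs for \textsc{TJ-MSR}.

\end{document}
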